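\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{How many stabilizations do $h$-cobordant manifolds need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geqslant 5$ we construct $h$-cobordant manifolds which need arbitrarily many connected sums with products of spheres before they become homeomorphic. They come from elements of Whitehead groups which are represented only by large matrices. For finite fundamental groups two such sums always suffice, and we show that this bound is attained in every dimension $n\geqslant5$.
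\end{abstract}

\maketitle

\section{Introduction}

The two ends of an $h$-cobordism with non-trivial Whitehead torsion need not be homeomorphic. The difference between them is unstable, however: it disappears after connected sum with enough products of spheres. Write $M\#_d(S^p\times S^{n-p})$ for the sum of $M$ with $d$ copies of $S^p\times S^{n-p}$. Hatcher and Lawson \cite{HL} gave the following estimate.\medskip

\noindent{\bf Stability criterion.} {\em Let $(W;M,N)$ be an $h$-cobordism between closed, connected $n$-manifolds, where $n\geqslant5$, and let $2\leqslant p\leqslant n-2$. If the torsion of $W$ is the class of a $d\times d$-matrix, then $M\#_d(S^p\times S^{n-p})$ and $N\#_d(S^p\times S^{n-p})$ are homeomorphic.}\medskip

If the fundamental group is finite, one can always take $d=2$. Jahren and Kwasik \cite[Theorem 1.1]{JK} used spherical space forms to show that $d=1$ can fail in the dimensions $4k+3\geqslant7$. Inertial $h$-cobordisms (those with homeomorphic ends) and simple homotopy types of $h$-cobordant manifolds have been studied further since then, see \cite{JK2,HJ,NNP,Ni}. But we know of no example, with any fundamental group, in which $d=2$ fails. This leaves the following question:
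\begin{quote}
Is there a number of stabilizations which suffices for all $h$-cobordisms of a given dimension?
\end{quote}
Our main result is that there is not.

\begin{thm}\label{thm:main}
Let $n\geqslant5$ and $d\geqslant1$. There are smoothly $h$-cobordant closed, connected $n$-manifolds $M$ and $N$ such that $M\#_d(S^p\times S^{n-p})$ and $N\#_d(S^p\times S^{n-p})$ are not homeomorphic for any $p$ with $2\leqslant p\leqslant n-2$.

In fact, $M\#P$ and $N\#P$ are not simple homotopy equivalent for any closed, simply connected, smooth $n$-manifold $P$ whose Betti numbers are all at most $2d$. If $n$ is even, $M$ and $N$ are orientable.
\end{thm}

By stabilizing these examples one obtains, for given $p$, pairs for which the least number of stabilizations has any prescribed value. In view of the stability criterion, Theorem \ref{thm:main} requires the following algebraic fact, whose proof is the main part of the work.

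\begin{thm}\label{thm:size}
For every $b\geqslant1$ there are a finitely presented group $G$ and an element of $Wh(G)$ which is not represented by any matrix in $GL_b(\Z G)$.
\end{thm}

The element is detected over the rational group ring, where it has order three. That torsion in the $K$-theory of $\Q G$ may come from $\Z G$ was discovered, for $K_0$, by Lehner \cite{Le}, and his example suggested this approach.

Our last theorem removes the restriction on the dimension from the result of Jahren and Kwasik.

\begin{thm}\label{thm:finite}
For every $n\geqslant5$ there are smoothly $h$-cobordant closed $n$-manifolds $M$ and $N$, with fundamental group the quaternion group of order $116$, such that $M\#(S^p\times S^{n-p})$ and $N\#(S^p\times S^{n-p})$ are not homeomorphic for any $p$ with $2\leqslant p\leqslant n-2$.

For $n=4$ there are topological examples of this kind with virtually cyclic fundamental group. The manifolds are orientable unless $n$ is divisible by $4$.
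\end{thm}

The case $n=2p$ should be compared with the cancellation theorem of Hambleton and Kreck \cite[Theorem B]{HK}, by which one copy of $S^2\times S^2$ is enough for closed oriented $4$-manifolds with finite fundamental group. Theorem \ref{thm:finite} shows that one copy of $S^p\times S^p$ is not enough in dimensions $6,10,14,\dots$, even for oriented manifolds. It also settles a problem left open in \cite{HJe}; see Section \ref{sec:remarks}.

Theorems \ref{thm:main} and \ref{thm:size} are proved in Sections \ref{sec:index}--\ref{sec:main}. The proof of Theorem \ref{thm:finite}, in Section \ref{sec:finite}, is independent of those sections.

\section{General remarks on torsion}\label{sec:general}

Compact topological manifolds have preferred simple homotopy types, for which homeomorphisms are simple and the usual sum and duality formulas hold \cite[Essay III]{KS}. Let $(W;M,N)$ be an $h$-cobordism between closed $n$-manifolds, with torsion $\tau=\tau(W,M)\in Wh(\pi_1M)$. The natural homotopy equivalence $h:N\subset W\to M$ has torsion
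\begin{equation}\label{eq:tauh}
\tau(h)=-\tau+(-1)^n\bar\tau ,
\end{equation}
where the involution is induced by transposition and $g\mapsto w_1(g)g^{-1}$ \cite[\S10]{Mi}. Every $\tau$ is realized by an $h$-cobordism from $M$ if $n\geqslant5$, and by a smooth one if $M$ is smooth \cite[Theorem 11.1]{Mi}. If $n=4$ and $\pi_1M$ is virtually cyclic, every $\tau$ is realized topologically \cite[Theorem 3.5]{KPR}.

Modules are left modules. Let $(Z,Y)$ be a finite CW-pair, and let $\rho:\Z[\pi_1Z]\to R$ be a homomorphism to a ring with invariant basis number. If the modules $H_i(Z,Y;R)$ are free and have chosen bases, there is a Reidemeister torsion
$$\Delta_\rho(Z,Y)\in K_1(R)/\langle\pm\rho(\pi_1Z)\rangle ,$$
see \cite[\S\S3--4]{Mi}. In a short exact sequence of based complexes it is additive up to the torsion of the homology sequence. If $f:Z'\to Z$ is a homotopy equivalence and the homology bases correspond under $f$, then
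\begin{equation}\label{eq:delta}
\Delta_\rho(Z)-\Delta_{\rho f_*}(Z')=\rho_*\tau(f).
\end{equation}

We write $K_1^{(b)}(R)$ for the image of $GL_b(R)$ in $K_1(R)$. Note that this is a subgroup.

All our Whitehead torsions will be produced by the following standard part of the Mayer--Vietoris sequence of an arithmetic square. We recall the proof, since we need it for infinite groups. Here $\Z_\ell\subset\Q_\ell$ are the $\ell$-adic integers and numbers.

\begin{lm}\label{lm:lift}
Let $G$ be a group and $x\in K_1(\Q G)$. Suppose that for every prime $\ell$ the image of $x$ in $K_1(\Q_\ell G)$ comes from $K_1(\Z_\ell G)$. Then $x$ comes from $K_1(\Z G)$.
\end{lm}

\begin{proof}
For some $m$ we can represent $x$ by a matrix $A\in GL(\Z[1/m]G)$. Put $\widehat\Z=\prod_{\ell|m}\Z_\ell$ and $\widehat\Q=\widehat\Z[1/m]$. By assumption $A=EB$, where $B\in GL(\widehat\Z G)$ and $E$ is a product of elementary matrices over $\widehat\Q G$. These matrices involve finitely many coefficients, and $\Z[1/m]$ is dense in $\widehat\Q$. Approximating the coefficients gives a product $E'$ of elementary matrices over $\Z[1/m]G$ with $E'^{-1}E\in GL(\widehat\Z G)$. Then $E'^{-1}A$ and its inverse have entries in $\Z[1/m]G\cap\widehat\Z G=\Z G$.
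\end{proof}

\section{Matrix size and the index}\label{sec:index}

In this section $D$ is a division ring containing $\Q$, and $\Gamma_0$ is the fundamental group of a countable graph of finite groups, with vertex groups $B_v$ and edge groups $B_e$. Put $R_0=D\Gamma_0$. The following is known from the work of Bergman and Dicks.

\begin{lm}\label{lm:bergman}
Submodules of projective $R_0$-modules are projective. Every finitely generated projective $R_0$-module is a direct sum of modules induced from simple $DB_v$-modules, and $K_0(R_0)$ is the coequalizer of the two induction maps $\bigoplus_eK_0(DB_e)\to\bigoplus_vK_0(DB_v)$.
\end{lm}

\begin{proof}
The rings $DB_v$ and $DB_e$ are semisimple. Hence, tensoring any $R_0$-module with the rational chain complex of the Bass--Serre tree gives a projective resolution of length one. This proves the first statement.

If two rings $R_1,R_2$ contain a semisimple ring $K$, the monoid of isomorphism classes of finitely generated projective modules over $R_1*_KR_2$ is the pushout of the corresponding monoids of $R_1$, $K$ and $R_2$ \cite[\S2]{Be}. If $R'$ is an HNN extension of $R_1$ over $K$, then $M_2(R')=M_2(R_1)*_{K\times K}M_2(K)$, so the monoid of $R'$ is the corresponding coequalizer; cf.\ \cite{Di}. The remaining statements follow by induction for finite graphs, and by a direct limit in general.
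\end{proof}

In particular there is a homomorphism $\rk:K_0(R_0)\to\Q$ with
$$\rk(R_0\otimes_{DB}V)=\dim_DV/|B|$$
for every finite subgroup $B\subset\Gamma_0$. It is invariant under automorphisms of $\Gamma_0$ and non-negative on classes of modules.

Now let $\Gamma=\Gamma_0\rtimes\langle t\rangle$, with $t$ of infinite order, and let $R=D\Gamma=\bigoplus_it^iR_0$. Then $t$ acts on $K_0(R_0)$ by conjugation. The homomorphism in the next lemma is the one in the Farrell--Hsiang formula for $K_1(R)$ \cite{FH}. What we need to add is part (b), which keeps track of the size of a matrix.

\begin{lm}\label{lm:index}
There is a homomorphism $\ind:K_1(R)\to K_0(R_0)$ with the following properties.
\begin{enumerate}
\item[(a)] It vanishes on the image of $K_1(R_0)$. If $V$ is a finitely generated projective $R_0$-module and $\beta$ is an automorphism of $R\otimes_{R_0}V=\bigoplus_it^iV$ with $\beta V=tV$, then $\ind[\beta]=[V]$.
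\item[(b)] If $x\in K_1^{(b)}(R)$, there is a sequence $0=x_0,x_1,\dots,x_J=\ind x$ in $K_0(R_0)$ such that each of the elements
$$x_j-x_{j-1}\qquad\text{and}\qquad b[R_0]+(t-1)x_j$$
is, up to sign, the class of a projective module of rank at most $b$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $R_+=\bigoplus_{i\geqslant0}t^iR_0$ and $\cL_0=R_+^b\subset R^b$. Call an $R_+$-submodule $\cL\subset R^b$ a {\em lattice} if $t^m\cL_0\subset\cL\subset t^{-m}\cL_0$ for some $m$ and $R^b/\cL$ is projective over $R_0$. The set of lattices is preserved by $t^{\pm1}$ and by $R$-automorphisms of $R^b$. It is closed under intersection by Lemma \ref{lm:bergman}, since $R^b/(\cL\cap\cL')$ embeds in $R^b/\cL\oplus R^b/\cL'$.

For the same reason the finitely generated $R_0$-module $t^{-m}\cL_0/\cL$ is projective. It follows that $\cL/\cL'$ is finitely generated and projective whenever $\cL'\subset\cL$ are lattices. For arbitrary lattices put
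$$[\cL:\cL']=[\cL/\cL'']-[\cL'/\cL'']\in K_0(R_0),$$
where $\cL''$ is any lattice contained in both. This symbol is additive along chains of lattices and invariant under $R$-automorphisms, and $[t\cL:t\cL']=t[\cL:\cL']$. Therefore $\ind A=[\cL_0:A\cL_0]$ is a homomorphism on the automorphism group of $R^b$. It is compatible with stabilization, so it is defined on $K_1(R)$. Part (a) follows on adding a complement to $V$.

For (b), let $x=[A]$. Call two lattices {\em adjacent} if, in some order, they satisfy $t\cL\subset\cL'\subset\cL$. Consecutive members of the sequence $\cL_0\cap t^iA\cL_0$ are adjacent. This sequence equals $\cL_0$ for $i\ll0$ and $t^iA\cL_0$ for $i\gg0$, and the latter is joined to $A\cL_0$ through the intermediate powers of $t$. Thus there is a chain of adjacent lattices $\cL_0,\cL_1,\dots,\cL_J=A\cL_0$. With $x_j=[\cL_0:\cL_j]$ we have
$$[\cL_j/t\cL_j]=[\cL_j:\cL_0]+[\cL_0:t\cL_0]+[t\cL_0:t\cL_j]=b[R_0]+(t-1)x_j .$$
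In particular $\cL_j/t\cL_j$ has rank $b$. Finally, $\pm(x_j-x_{j-1})$ is the class of a direct summand of $\cL_j/t\cL_j$ or of $\cL_{j-1}/t\cL_{j-1}$.
\end{proof}

\section{A large element of order three}\label{sec:large}

This section is devoted to the following statement.

\begin{prop}\label{prop:eta}
For every $b\geqslant1$ there are a finitely presented group $\Gamma$ and an element $\eta\in K_1(\Q\Gamma)$ such that $3\eta=0$, $\bar\eta=-\eta$, and the image of $\eta$ in $K_1(D\Gamma)$ lies outside $K_1^{(b)}(D\Gamma)$ for every division ring $D\supset\Q$.
\end{prop}

The index of $\eta$ will be spread over a $k\times k$ grid on a torus. A sequence as in Lemma \ref{lm:index}(b) would sweep out the torus by cuts of bounded length, which is impossible when $k$ is large.

\subsection*{The finite groups}
Let $E=\F_3^3$, with coordinates $x,y,z$. For a subspace $U\subset E$ put $\hat U=U\rtimes\{\pm1\}$. The irreducible rational representations of $\hat U$ are $1$, $\sgn$ and, for each hyperplane $\Pi\subset U$, the $2$-dimensional representation $\sigma_\Pi$ of $\hat U/\Pi\cong S_3$. They are absolutely irreducible. Hence $K_0(D\hat U)=K_0(\Q\hat U)$, and the involution on $K_1(\Q\hat U)$ is trivial. We regard $E/U=\hat E/\hat U$ as an $\hat E$-set; then $\Q[E/U]\cong1\oplus\bigoplus_{\Pi\supset U}\sigma_\Pi$.

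Consider the following planes (for $a\in\F_3$) and lines:
\begin{align*}
\Pi_a&=\{x+az=0\}, & L&=\{x=z=0\},\\
\Pi'_a&=\{y+az=0\}, & L'&=\{y=z=0\}.
\end{align*}
The planes containing $L$ are $\{z=0\}$ and the $\Pi_a$, and those containing $L'$ are $\{z=0\}$ and the $\Pi_a'$. Therefore
\begin{equation}\label{eq:brauer}
\Q[E/L']\oplus\bigoplus_a\Q[E/\Pi_a]\ \cong\ \Q[E/L]\oplus\bigoplus_a\Q[E/\Pi'_a].
\end{equation}

Define a homomorphism $q$ from $K_0(\Q\hat E)$ to the space of quadratic forms on $E$ by $q(1)=q(\sgn)=0$ and $q(\sigma_{\ker\lambda})=\lambda^2$.

\begin{lm}\label{lm:q}
The map $q$ vanishes on representations induced from subgroups of order dividing $6$. If $\Pi=\ker\lambda$ is a plane and $V$ is a representation of $\hat\Pi$, then $q(\Ind V)=(\dim V)\lambda^2$.
\end{lm}

\begin{proof}
A subgroup of order dividing $6$ is conjugate into $\hat U$ for some line $U=\ker\mu\cap\ker\nu$. Apart from summands $1$ and $\sgn$, an irreducible representation of $\hat U$ induces to $\bigoplus_{\Pi\supset U}\sigma_\Pi$ or to $\bigoplus_{\Pi\not\supset U}\sigma_\Pi$. If $\kappa,\mu,\nu$ is a basis of $E^*$, the values of $q$ on these are
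$$\mu^2+\nu^2+(\mu+\nu)^2+(\mu-\nu)^2=0\quad\text{and}\quad\sum_{a,a'\in\F_3}(\kappa+a\mu+a'\nu)^2=0 .$$
The representations $1$ and $\sgn$ of $\hat\Pi$ induce to $1\oplus\sigma_\Pi$ and $\sgn\oplus\,\sigma_\Pi$. For a line $U\subset\Pi$, the representation $\sigma_U$ induces to the sum of the $\sigma_{\Pi''}$ over the three other planes $\Pi''\supset U$. By the first identity above, $q$ takes the value $-\lambda^2=2\lambda^2$ on it.
\end{proof}

\subsection*{A virtually free group}
Fix $k\geqslant2$, and put $u_0=(0,0)$, $u_1=(1,0)$, $u_2=(0,1)$. We define a directed graph of groups with vertex set $(\Z/k)^2$ and all vertex groups equal to $\hat E$. At each vertex $v$ there begin four edges:
\begin{itemize}
\item for each $a\in\F_3$, a {\em main edge of type $a$} from $v$ to $v+u_a$, which identifies $\hat\Pi_a$ at its origin with $\hat\Pi'_a$ at its end;
\item an {\em auxiliary} loop, which identifies $\hat L'$ at its origin with $\hat L$ at its end.
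\end{itemize}
All the identifications are given by interchanging $x$ and $y$. Let $H$ be the fundamental group, $T$ the Bass--Serre tree, and $ET$ its set of directed edges. Choose an integer valued height function on the vertices of $T$ which increases by one along every edge. An element $g\in H$ changes all heights by the same amount $\phi(g)$. This defines a surjection $\phi:H\to\Z$, whose kernel we call $H_0$. Let $\cV\subset K_1(\Q H)$ be the sum of the images of the groups $K_1(\Q\hat E)$ at the vertices.

Let $\Omega\to ET$ be a map of $H$-sets with finite fibers. To give such a map is to give, for each edge of the finite graph, a finite set with an action of the edge group. The $\Q H$-module $\Q[\Omega]$ is finitely generated and projective. For a vertex $v$ of $T$, let $\Omega_v^{\rm in}$ and $\Omega_v^{\rm out}$ be the parts of $\Omega$ over the edges ending and beginning at $v$. A {\em scattering} of $\Omega$ is an automorphism of $\Q[\Omega]$ which maps $\Q[\Omega_v^{\rm in}]$ onto $\Q[\Omega_v^{\rm out}]$ for all $v$.

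A scattering exists if these two representations of the stabilizer of $v$ are isomorphic for all $v$. Two scatterings differ by a sum of automorphisms induced from the vertex groups, so they have the same class
$$\Theta(\Omega)\in K_1(\Q H)/\cV .$$
This class is additive under disjoint union, and it depends only on the rational permutation representations of the edge groups on the fibers.

By (\ref{eq:brauer}), the set $ET$ itself has a scattering $\beta$. Let $\xi=[\beta]\in K_1(\Q H)$.

\begin{lm}\label{lm:xi}
We have $\bar\xi\equiv-\xi$ modulo $\cV$. Moreover, there are subgroups $A_1,\dots,A_r\subset H$, with each $A_i\cap H_0$ of order $2$ or $6$, such that $3\xi$ lies in the sum of $\cV$ and the images of the groups $K_1(\Q A_i)$.
\end{lm}

\begin{proof}
The inner product with orthonormal basis $ET$ identifies $\Q[ET]$ with its $\Q H$-dual, and then $\bar\xi$ is the class of the transpose of $\beta$. The inverse of this transpose is again a scattering. This proves the first statement.

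Let $\Omega_0$ have fiber $\Pi$ over a main edge with group $\hat\Pi$, and empty fiber over an auxiliary edge. Let $\Omega_1$ have fiber $\coprod_U\Pi/U$ over such a main edge, where $U$ runs through the four lines in $\Pi$, and three fixed points over an auxiliary edge. For $\Omega_0$, the incoming and outgoing $\hat E$-sets at a vertex both consist of three copies of $E$. For $\Omega_1$, both consist of three copies of $E/L$, three copies of $E/L'$, and one copy of $E/U$ for each line $U\not\subset\{z=0\}$. Hence each $\Omega_i$ has a scattering which is an equivariant permutation of $\Omega_i$. Since $\Q^3\oplus\Q[\Pi]\cong\bigoplus_U\Q[\Pi/U]$ as representations of $\hat\Pi$, we get
$$3\Theta(ET)=\Theta(\Omega_1)-\Theta(\Omega_0).$$

Let $\pi$ be one of the two permutations. The orbits of $\langle\pi\rangle$ are permuted by $H$ and fall into finitely many $H$-classes. Thus $\pi$ is the sum of finitely many automorphisms, each induced from the stabilizer $A\subset H$ of a $\langle\pi\rangle$-orbit $O$. Now $\pi$ raises heights by one, so $O$ has exactly one point at each height. It follows that $A\cap H_0$ is the stabilizer of a point of $O$, and this has order $2$ or $6$.
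\end{proof}

\subsection*{The element $\eta$}
Let $\Gamma$ be the double of $H$ along the subgroups $A_i$. That is, $\Gamma$ is the fundamental group of a graph of groups with two vertices, carrying $H$ and a copy $H'$ of $H$, and $r$ edges, the $i$th of which identifies $A_i$ with its copy. The $A_i$ are virtually cyclic, so $\Gamma$ is finitely presented.

We keep the notation $\xi,\cV$ for the images in $K_1(\Q\Gamma)$, and write $\xi',\cV'$ for those coming from $H'$. The two maps $K_1(\Q A_i)\to K_1(\Q\Gamma)$ agree. By Lemma \ref{lm:xi}, $3(\xi-\xi')$ therefore lies in $\cV+\cV'$, where the involution is trivial. Put
$$\eta=(\xi-\xi')-\overline{(\xi-\xi')}.$$
Then $3\eta=0$, $\bar\eta=-\eta$, and $\eta\equiv2(\xi-\xi')$ modulo $\cV+\cV'$.

Extend $\phi$ to $\Gamma$, using it on both $H$ and $H'$ and sending the stable letters to zero. Let $\Gamma_0$ be the kernel, and choose $t\in H$ with $\phi(t)=1$. The group $\Gamma_0$ acts on the tree of the double with two orbits of vertices, with stabilizers $H_0$ and $H_0'$, and with edge stabilizers of order $2$ or $6$. Finite subgroups of $H_0$ fix vertices of $T$. Hence $\Gamma_0$ is the fundamental group of a graph of finite groups consisting of $H_0\backslash T$, a second copy of it, and some additional edges with groups of order $2$ or $6$. So Section \ref{sec:index} applies to $\Gamma=\Gamma_0\rtimes\langle t\rangle$.

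The vertices of $H_0\backslash T$ are the pairs $(v,i)\in(\Z/k)^2\times\Z$, where $i$ is the height. The main edges go from $(v,i)$ to $(v+u_a,i+1)$, and $t$ acts by raising $i$ by one. By a {\em chain} we mean a finite $\F_3$-linear combination of these main edges. A finitely supported $\F_3$-valued function $f$ on the vertices defines a chain $\delta f$, in which the coefficient of an edge is the value of $f$ at its origin minus the value at its end. Let
$$\cA=\{\text{chains}\}/\{\delta f\}.$$
The {\em length} $|\alpha|$ of $\alpha\in\cA$ is the least number of edges in a chain representing it. Let $\omega$ be the sum of all main edges from height $0$ to height $1$.

\begin{lm}\label{lm:psi}
There is a $t$-equivariant homomorphism $\Psi:K_0(D\Gamma_0)\to\cA$ such that $\Psi[D\Gamma_0]=0$, $\Psi(\ind\eta)=-\omega$, and $|\Psi[V]|\leqslant324\rk V$ for every finitely generated projective module $V$.
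\end{lm}

\begin{proof}
The seven quadratic forms $(x+az)^2$, $(y+az)^2$ and $xy$ span the $6$-dimensional space of all quadratic forms, with the single relation
$$\sum_a(x+az)^2=\sum_a(y+az)^2.$$
For a vertex $u$ of $H_0\backslash T$ we can therefore define a linear map $\psi_u$ from this space to $\cA$ as follows. It sends $(x+az)^2$ to the edge of type $a$ beginning at $u$, it sends $(y+az)^2$ to the edge of type $a$ ending at $u$, and it sends $xy$ to zero.

Define $\Psi$ to be $\psi_uq$ on the representations of the group at $u$, and zero for the vertices of the second copy. By Lemma \ref{lm:q}, a representation $V$ of the group of a main edge $e$ of $H_0\backslash T$ is sent to $(\dim V)e$ from both ends of $e$. Representations of all the other edge groups are sent to zero from both ends. So $\Psi$ is well defined by Lemma \ref{lm:bergman}, and it vanishes on free modules. It is equivariant on the first copy by construction. The classes coming from the second copy are permuted by $t$, since $t$ differs from an element of $H'$ by an element of $\Gamma_0$.

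Since $|\hat E|=54$, a projective module $V$ is a sum of at most $54\rk V$ modules induced from vertex groups, and each of these contributes at most six edges. This gives the estimate.

Finally, $\beta$ maps the span of the edges of $T$ beginning at height $0$ onto the span of those beginning at height $1$. By Lemma \ref{lm:index}(a), $\ind\xi$ is the sum of the modules induced from the trivial representations of the groups of all edges of $H_0\backslash T$ beginning at height $0$. Thus $\Psi(\ind\xi)=\omega$. Similarly $\Psi(\ind\xi')=0$, and $\ind$ vanishes on $\cV+\cV'$. Hence $\Psi(\ind\eta)=2\omega=-\omega$.
\end{proof}

\begin{lm}\label{lm:sweep}
If $k>4c$, there is no sequence $0=\alpha_0,\alpha_1,\dots,\alpha_J=\omega$ in $\cA$ with $|\alpha_j-\alpha_{j-1}|\leqslant c$ and $|(t-1)\alpha_j|\leqslant c$ for all $j$.
\end{lm}

\begin{proof}
Suppose there is one; we may assume $J\geqslant1$. Represent $\alpha_j$ by a chain $\tilde\alpha_j$ such that $\tilde\alpha_0=0$ and $\tilde\alpha_j-\tilde\alpha_{j-1}$ has at most $c$ edges. Write
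$$(t-1)\tilde\alpha_j=s_j+\delta f_j ,$$
where $s_j$ has at most $c$ edges. We take $s_0=0$ and $f_0=0$. At the other end we have $\tilde\alpha_J=\omega+\delta g$ for some $g$, and $(t-1)\omega=\delta\chi$, where $\chi$ is the characteristic function of height $1$. So we can take $s_J=0$ and $f_J=\chi+(t-1)g$.

Define functions on $(\Z/k)^2$ by $F_j(v)=\sum_if_j(v,i)$. Then $F_0=0$ and $F_J=1$. Summation over all heights kills $(t-1)\tilde\alpha_j$. Hence there are at most $c$ pairs $(v,a)$ with $F_j(v)\ne F_j(v+u_a)$. So $F_j$ is constant on all but at most $c$ rows, and it is constant on some column. In particular it has the same value $m_j$ on all its constant rows.

The chain
$$\delta(f_j-f_{j-1})=(t-1)(\tilde\alpha_j-\tilde\alpha_{j-1})-s_j+s_{j-1}$$
has at most $4c$ edges. If $F_j(v)\ne F_{j-1}(v)$, then $f_j-f_{j-1}$ is non-zero and finitely supported on the line $\{v\}\times\Z$, so this chain contains at least two edges of that line. Thus $F_j$ and $F_{j-1}$ differ at no more than $2c$ points. As $k>c+c+2c$, there is a row on which they are constant and equal. Hence $m_j=m_{j-1}$ for all $j$, although $m_0=0$ and $m_J=1$.
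\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eta}]
Take $c=324b$ and $k>4c$. If the image of $\eta$ were in $K_1^{(b)}(D\Gamma)$, so would be that of $-\eta$. Applying $\Psi$ to the sequence which Lemma \ref{lm:index}(b) provides for $-\eta$, we would contradict Lemma \ref{lm:sweep}.
\end{proof}

\section{Proofs of Theorems \ref{thm:size} and \ref{thm:main}}\label{sec:main}

To make $\eta$ integral, we multiply it by an idempotent whose class is divisible by three at every prime.

Let $C$ be cyclic of order $m=2\cdot7\cdot13\cdot19$, and let $S=C\rtimes\Z^3$, where $\Z^3$ acts through a surjection onto $\operatorname{Aut}C\cong\Z/6\times\Z/12\times\Z/18$. Let $\epsilon\in\Q C$ be the idempotent belonging to the faithful characters, so that $\epsilon\Q C=\Q(\zeta_m)$. It is central in $\Q S$. The ring $\epsilon\Q S$ is an iterated skew Laurent extension of a field. Hence it is a Noetherian domain and has a division ring of fractions $D$. With $\Gamma$ and $\eta$ as in Proposition \ref{prop:eta}, the map $s\mapsto\epsilon s$ induces a homomorphism
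$$\rho:\Q[S\times\Gamma]\to R=D\Gamma .$$
Represent $\eta$ by a matrix $A$ over $\Q\Gamma$.

\begin{lm}\label{lm:tau}
The class of $\epsilon A+(1-\epsilon)I$ in $K_1(\Q[S\times\Gamma])$ is the image of an element $\tau\in K_1(\Z[S\times\Gamma])$.
\end{lm}

\begin{proof}
Let $\ell$ be a prime, and write $\epsilon=\epsilon_1+\dots+\epsilon_g$ as a sum of primitive idempotents of $\Q_\ell C$. These correspond to the primes of $\Q(\zeta_m)$ over $\ell$, so they are conjugate under $S$. The Galois group modulo the inertia group at $\ell$ maps onto $(\Z/3)^2$, and the image of the decomposition group is cyclic. Therefore $3$ divides $g$.

The rule $B\mapsto\epsilon_1B+(1-\epsilon_1)I$ defines a homomorphism $K_1(\Q\Gamma)\to K_1(\Q_\ell[S\times\Gamma])$. Since the $\epsilon_i$ are conjugate, our class becomes the image of $g\eta=0$. Now apply Lemma \ref{lm:lift}.
\end{proof}

We have $\rho_*\tau=\eta\notin K_1^{(b)}(R)$, while $\rho_*$ takes trivial units and $b\times b$-matrices into $K_1^{(b)}(R)$. This proves Theorem \ref{thm:size}.\medskip

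We turn to Theorem \ref{thm:main}, and take $b=2d$. As in \cite[\S2]{Ni}, we control the torsion of self-equivalences by taking a product with an odd-dimensional sphere, here a circle.

Define $w:S\to\{\pm1\}$ to be trivial if $n$ is even. If $n$ is odd, let $w$ be non-trivial on $C$ and trivial on $\Z^3$. Extend $w$ trivially to the other factors of $(S\times\Gamma)*\Z$. Since $n-1\geqslant4$, there is a closed, connected, smooth $(n-1)$-manifold $M_0$ with this fundamental group and with orientation character $w$. Put
$$M=M_0\times S^1,\qquad G=\pi_1M=\big((S\times\Gamma)*\Z\big)\times\langle\gamma\rangle .$$
Let $(W;M,N)$ be a smooth $h$-cobordism whose torsion is the image of $\tau$ in $Wh(G)$. Extend $\rho$ to $\Q G$ by sending the free factor $\Z$ to $1$ and $\gamma$ to $-1$.

If $n$ is even, then $\bar\epsilon=\epsilon$, so $\rho_*\bar\tau=\bar\eta=-\eta$. Suppose $n$ is odd, and let $\iota\in C$ be the element of order two. Then $w(\iota)=\rho(\iota)=-1$. As $\epsilon$ is a multiple of $1-\iota$, its conjugate $\bar\epsilon$ is a multiple of $1+\iota$. So $\rho(\bar\epsilon)=0$ and $\rho_*\bar\tau=0$. Since $3\eta=0$, in both cases
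\begin{equation}\label{eq:big}
\rho_*\big(-\tau+(-1)^n\bar\tau\big)=\pm\eta\notin K_1^{(b)}(R).
\end{equation}

\begin{lm}\label{lm:self}
Let $P$ be as in Theorem \ref{thm:main}. Every self-homotopy equivalence $f$ of $M\#P$ satisfies $\rho_*\tau(f)=0$ in $K_1(R)/K_1^{(b)}(R)$.
\end{lm}

\begin{proof}
Let $\varphi:\Z G\to R$ be any homomorphism with $\varphi(\gamma)=-1$. With these coefficients, $C_*(M;R)$ is the mapping cone of multiplication by $-2$ on $C_*(M_0;R)$. So it is acyclic, and its torsion comes from $K_1(\Q)$. Let $P^\circ\subset M\#P$ be the punctured summand $P$. Collapsing it gives an exact sequence of based complexes
$$0\to R\otimes_\Q\widetilde C_*(P^\circ;\Q)\to C_*(M\#P;R)\to C_*(M;R)\to0 .$$
Hence each $H_i(M\#P;R)$ is free of rank at most $b$, and for suitable bases $\Delta_\varphi(M\#P)$ comes from $K_1(\Q)$. It follows that $\Delta_\varphi(M\#P)$ vanishes modulo $K_1^{(b)}(R)$ for {\em every} choice of homology bases.

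The center of $G$ is $\langle\gamma\rangle$, so $f_*\gamma=\gamma^{\pm1}$. Thus the above applies to both $\rho$ and $\rho f_*$, and the lemma follows from (\ref{eq:delta}).
\end{proof}

Connected sum with $P$ along an arc in $W$ gives an $h$-cobordism from $M\#P$ to $N\#P$ with torsion $\tau$. Let $h:N\#P\to M\#P$ be its natural homotopy equivalence. If $f:M\#P\to N\#P$ were a simple homotopy equivalence, then $hf$ would be a self-equivalence with torsion $-\tau+(-1)^n\bar\tau$, by (\ref{eq:tauh}). This is excluded by (\ref{eq:big}) and Lemma \ref{lm:self}. The first assertion of Theorem \ref{thm:main} is the case $P=\#_d(S^p\times S^{n-p})$.\qed

\section{Quaternion groups and proof of Theorem \ref{thm:finite}}\label{sec:finite}

As in \cite{JK}, we start from a torsion which is not represented by a unit, and we turn a homeomorphism of the stabilized manifolds into a cobordism with two handles. We then close this cobordism up and apply a bordism invariant.

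Let $\zeta=e^{2\pi i/29}$, and let $Q$ be the group of order $116$ generated by the unit quaternions $\zeta$ and $j$. Put
$$F=\Q(\zeta+\zeta^{-1}),\qquad\Lambda=\Z[\zeta]\oplus\Z[\zeta]j,\qquad D=\Q\otimes\Lambda,\qquad\theta=\zeta-\zeta^{-1}.$$
Thus $D$ now denotes a totally definite quaternion algebra over $F$, which is a simple factor of $\Q Q$. Its reduced norm $\nr:K_1(D)\to F^\times$ has totally positive values and is trivial on $Q$. Let $w:Q\to\{\pm1\}$ be given by $w(\zeta)=1$ and $w(j)=-1$. The involution $g\mapsto g^{-1}$ induces quaternion conjugation $a\mapsto\bar a$ on $D$, and $g\mapsto w(g)g^{-1}$ induces $a^*=\theta\bar a\theta^{-1}$. Both preserve reduced norms. Let
$$\Sigma\subset F^\times$$
be the subgroup generated by the squares, by $\Q^\times$ and by $\nr\theta$.

We use the following facts from \cite{Wa}. The field $F$ has class number one, and hence all its units are cyclotomic. Every unit of $\Z[\zeta]$ is a power of $\zeta$ times a real unit. The only ramified prime in $\Q(\zeta)$ is $29$; it is totally ramified, and $\theta$ generates the prime over it.

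The use of totally positive units in the next lemma goes back to Magurn, Oliver and Vaserstein \cite{MOV}.

\begin{lm}\label{lm:unit}
There is $\tau\in K_1(\Z Q)$ with $\nr\tau\notin\Sigma$, whose images in the simple factors of $\Q Q$ other than $D$ are trivial.
\end{lm}

\begin{proof}
For $i\in\Z/14$ put $c_i=\zeta^{2^i}+\zeta^{-2^i}$. As $2$ is a primitive root modulo $29$, the Galois group permutes the $c_i$ cyclically, and they generate the cyclotomic units of $F$. Their product is $-1$, so $c_1,\dots,c_{13}$ is a basis for the units modulo $\pm1$. Let
$$u=\prod_{i\in\{1,3,4,5\}}c_ic_{i+7}.$$
Then $u$ is not a square. We have $c_i<0$ exactly for $i=3,4,7,9,10,11,13$, so $c_ic_{i+7}<0$ exactly for $i\equiv0,2,6\pmod7$. Every translate of $\{1,3,4,5\}$ in $\Z/7$ meets $\{0,2,6\}$ in an even number of points. Hence $u$ is totally positive.

Suppose $u=mx^2(\nr\theta)^i$, with $m$ a squarefree integer, $x\in F$ and $i\in\{0,1\}$. Then $m>0$, and valuations at the unramified primes show that $m$ divides $29$. So $m$ is a square in $F$. The valuation at the prime over $29$ then gives $i=0$, a contradiction. Thus $u\notin\Sigma$.

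The unit $u$ has odd order modulo $58$. Indeed, $2$ is unramified, and modulo the prime over $29$ we have $u\equiv2^8$, which has order $7$. Replacing $u$ by an odd power, we may assume $u\equiv1\pmod{58}$.

The reduced norm maps $K_1(D)$ onto the totally positive elements, and it is injective on $K_1$ of semisimple algebras over $\Q$ and $\Q_\ell$ \cite[Theorem 2.3]{Ol}. Let $x\in K_1(\Q Q)$ have reduced norm $u$ in $D$ and be trivial in the other factors. For each prime $\ell$ we can write $u=a\bar a$, with $a$ a unit of $\Z_\ell\otimes\Z[\zeta]$ congruent to $1$ modulo $58$. For $\ell=29$, take a square root of $u$. For $\ell\ne29$, use that the norm of an unramified extension is onto on units and on principal units.

Let $\epsilon$ be the idempotent of the factor $D$. Then $58\epsilon$ lies in the integral group ring of $\langle-\zeta\rangle$. Hence $1+\epsilon(a-1)$ is a unit of $\Z_\ell Q$, and it represents the image of $x$. Now apply Lemma \ref{lm:lift}.
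\end{proof}

\begin{lm}\label{lm:row}
Let $a,b\in\Lambda$ satisfy $a\ne0$, $a\Lambda+b\Lambda=\Lambda$ and $a^{-1}b\in F\cup F\theta$. Then $\nr a\in\Sigma$.
\end{lm}

\begin{proof}
First let $v=v_0+v_1j$ be a unit of $\Lambda$. Then
$$1=N_{F/\Q}(v_0\bar v_0+v_1\bar v_1)\geqslant N_{F/\Q}(v_0\bar v_0)+N_{F/\Q}(v_1\bar v_1).$$
So one of $v_0,v_1$ is zero and the other is a unit of $\Z[\zeta]$. Hence $\nr v$ is a square.

Since $F$ has class number one, the fractional ideals of $\Z[\zeta]$ with a generator in $F^\times\cup F^\times\theta$ are the products of powers of $(\theta)$ and of the extended primes of $F$ not dividing $29$. These factors are pairwise coprime, so this set of ideals is closed under sums. Thus $\Z[\zeta]+a^{-1}b\,\Z[\zeta]=\kappa\Z[\zeta]$ for some $\kappa\in F^\times\cup F^\times\theta$. Then $a\kappa\Lambda=\Lambda$, so $a\kappa$ is a unit of $\Lambda$. As $\nr\kappa\in\Sigma$, the lemma follows.
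\end{proof}

For a pair $(Z,Y)$ mapping to $BQ$, we now write $\Delta(Z,Y)\in F^\times$ for the reduced norm of the torsion with coefficients in $D$. If $Z$ is a compact $s$-manifold whose orientation character is trivial or induced by $w$, duality gives
\begin{equation}\label{eq:dual}
\Delta(Z,\partial Z)=\Delta(Z)^{(-1)^{s+1}}
\end{equation}
for Poincar\'e dual homology bases. The next proof uses the bordism invariance of torsion modulo squares. For symplectic local systems in dimensions $4k-1$, this invariance appears in work of Abdurrahman and Venkatesh \cite{AV}.

\begin{lm}\label{lm:closed}
Let $Y$ be a closed topological $s$-manifold with a map to $BQ$ such that $H_*(Y;D)=0$. Assume that the orientation character of $Y$ is induced by $w$ if $s\equiv1\pmod4$, and is trivial otherwise. Then $\Delta(Y)\in\Sigma$.
\end{lm}

\begin{proof}
If $s$ is even, (\ref{eq:dual}) and positivity give $\Delta(Y)=1$. So let $s=2r-1$. We drop the assumption of acyclicity and give $Y$ an orientation, twisted by $w$ if $r$ is odd. Choose bases of $H_i(Y;D)$ for $i<r$, and use the dual bases in the complementary degrees. A different choice changes $\Delta(Y)$ by a square. We claim that the class of $\Delta(Y)$ in $F^\times/\Sigma$ is a bordism invariant.

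Suppose $Y=\partial Z$, and choose dual bases of $H_*(Z;D)$ and $H_*(Z,Y;D)$. By the sum formula and (\ref{eq:dual}), $\Delta(Y)$ agrees modulo squares with the reduced norm of the torsion of the homology sequence of $(Z,Y)$. This sequence is spliced from
$$\cdots\to H_r(Y)\to H_r(Z)\to I\to0$$
and
$$0\to I\to H_r(Z,Y)\to H_{r-1}(Y)\to\cdots .$$
The intersection form identifies $I$ with its dual, and the second sequence is then, up to signs, dual to the first. The bases correspond, except at $I$. Hence $\Delta(Y)\equiv\nr B$ modulo squares, where $B$ is a matrix of the intersection form on $I$.

If $r$ is even, $B$ is hermitian for quaternion conjugation. If $r$ is odd, $B$ is skew-hermitian for $*$, so $B\theta$ is hermitian for quaternion conjugation. A non-singular hermitian matrix is congruent to a diagonal matrix with entries in $F$, so its reduced norm is a square. In both cases $\nr B\in\Sigma$, which proves the claim.

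We have obtained a homomorphism from the (twisted) topological bordism group $\Omega_s(BQ)$ to $F^\times/\Sigma$, a group of exponent two. By transversality \cite{KS}, \cite[\S9.5]{FQ}, topological bordism is a homology theory. Since $Q=\langle\zeta\rangle\rtimes\langle j\rangle$ and $\zeta$ has odd order, the Atiyah--Hirzebruch spectral sequence shows that $\Omega_s(B\langle j\rangle)\to\Omega_s(BQ)$ is an isomorphism after localization at $2$. So it suffices to consider manifolds mapping to $B\langle j\rangle$. For these, the chain complex and all the bases can be defined over the field $\Q(j)\subset D$, which is invariant under both involutions. Then $\Delta(Y)\in\nr(\Q(j)^\times)\subset\Q^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let
$$X=(S^3\times D^{n-2})/Q,\qquad M=\partial X .$$
Here $Q$ acts on $S^3$ by left multiplication. It acts on the disk trivially if $4\nmid n$, and through $w$ by a reflection if $4\mid n$. For $n\geqslant5$ we have $\pi_1M=Q$, and for $n=4$ we have $\pi_1M=\Z\rtimes_wQ$. Let $(W;M,N)$ be an $h$-cobordism whose torsion is the image of the element $\tau$ of Lemma \ref{lm:unit}.

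The central element $-1\in Q$ acts trivially on the homology of $S^3\times D^{n-2}$ and of its boundary. Hence $X$, $M$ and $N$ are $D$-acyclic, for any identification of $\pi_1X$ with $Q$. For any such identification, Lemma \ref{lm:closed} and (\ref{eq:dual}) give
\begin{equation}\label{eq:X}
\Delta(X)=\Delta(S^3/Q)\in\Sigma,\qquad\Delta(X,M)\in\Sigma .
\end{equation}

Suppose that there is a homeomorphism
$$f:M'=M\#(S^p\times S^{n-p})\to N'=N\#(S^p\times S^{n-p}).$$
Attach a trivial $p$-handle to $N\times I$, so that the new boundary is $N'$. Then attach a $(p+1)$-handle along $f(S^p\times D^{n-p})$. The result is a cobordism $V$ from $N$ to $M$, and both ends have the same fundamental group as $V$. Form the closed $(n+1)$-manifold
$$Y=X\cup_MW\cup_NV\cup_MX .$$
We want both copies of $X$ to induce isomorphisms onto $\pi_1Y$. This is automatic if $n\geqslant5$.

If $n=4$, we arrange it by a choice of the last gluing. Write $M=(S^3\times\R)/G$, where $G$ is generated by $Q$, acting by $g(v,s)=(gv,w(g)s)$, and by the unit translation $\gamma$. The kernel of $G\to\pi_1X$ is $\langle\gamma\rangle$. The subgroup $\langle-\zeta\rangle\times\langle\gamma\rangle$ is characteristic, being the centralizer of the unique subgroup of order $29$. So any automorphism of $G$ takes $\langle\gamma\rangle$ to $\langle e^{i\vartheta}\gamma\rangle$ for some $e^{i\vartheta}\in\langle-\zeta\rangle$. The map $(v,s)\mapsto(e^{i\vartheta s}v,s)$ commutes with $Q$ and conjugates $\gamma$ to $e^{i\vartheta}\gamma$, so it induces a diffeomorphism of $M$. Gluing by such a diffeomorphism makes the kernels on the two sides agree, as required.

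Thus $\pi_1Y=Q$, and the orientation character of $Y$ is as in Lemma \ref{lm:closed}. We use the resulting coefficients on all the pieces. Modulo its finite $\Z$-torsion subgroup, $H_p(N';\Lambda)$ is free on the class $e$ of $S^p\times\{\rm pt\}$, together with the class $e'$ of $\{{\rm pt}\}\times S^p$ if $n=2p$. The same holds for $M'$. The class of the attaching sphere of the $(p+1)$-handle is therefore $ae$ if $n\ne2p$, and $ae+be'$ if $n=2p$, for some $a,b\in\Lambda$. Since $e'$ is the belt sphere of the $p$-handle, $C_*(V,N;\Lambda)$ is in both cases the complex $\Lambda\xrightarrow{a}\Lambda$. We show that we may assume $a\neq0$, and that $\nr a\in\Sigma$.

If $n\ne2p$, then $a$ is a unit because $f_*$ is an isomorphism, and Lemma \ref{lm:row} applies with $b=0$.

If $n=2p$, then $(a,b)$ is a row of the invertible matrix of $f_*$, so $a\Lambda+b\Lambda=\Lambda$. The first column of this matrix is not zero. By interchanging the two factors of $S^p\times S^p$ in $M'$ at the outset, if necessary, we can make $a\ne0$. The attaching sphere has a disjoint parallel copy, so its self-intersection vanishes. If $p$ is odd, this says $a\bar b-b\bar a=0$. Then $a\bar b\in F$, and hence $b\in aF$. If $p$ is even, it says $ab^*+ba^*=0$, that is, $(a\theta)\bar b-b\,\overline{a\theta}=0$. Hence $b\in a\theta F$. Again Lemma \ref{lm:row} applies.

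It follows that $Y$ is $D$-acyclic, and the sum formula gives
$$\Delta(Y)=\Delta(X)\cdot\nr\tau\cdot(\nr a)^{\pm1}\cdot\Delta(X,M).$$
By Lemma \ref{lm:closed} and (\ref{eq:X}) we get $\nr\tau\in\Sigma$, contrary to the choice of $\tau$.
\end{proof}

\section{Remarks on inertial $h$-cobordisms and cancellation}\label{sec:remarks}

It was stated in \cite[Proposition 4.7]{HJ} that an $h$-cobordism from a closed smooth $n$-manifold, $n\geqslant5$, has diffeomorphic ends whenever its torsion satisfies $\tau=(-1)^n\bar\tau$. The erratum \cite{HJe} withdraws the proof and records the statement as unsettled. Our examples show that it is false.

\begin{cor}
In every even dimension $n\geqslant6$ there is a smooth $h$-cobordism between closed $n$-manifolds whose torsion satisfies $\tau=\bar\tau$ and whose ends are not homeomorphic.
\end{cor}

\begin{proof}
Take the $h$-cobordism of Section \ref{sec:finite}. For either involution, $\tau$ and $\bar\tau$ have the same reduced norms in all simple factors of $\Q Q$. The Sylow subgroups of $Q$ are cyclic, so $SK_1(\Z Q)=0$ \cite[Theorem 14.2]{Ol}. Hence $\tau=\bar\tau$.
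\end{proof}

Kreck's cancellation theorem for stably diffeomorphic $2p$-manifolds with finite fundamental group assumes that one of the manifolds splits off two copies of $S^p\times S^p$ \cite[Corollary 4]{Kr}. Crowley and Sixt \cite[\S1.2]{CS} remarked that they knew no example where the algebraic form of cancellation fails in the presence of a single hyperbolic plane. The manifolds $M\#(S^p\times S^p)$ and $N\#(S^p\times S^p)$ of Theorem \ref{thm:finite} are stably diffeomorphic and have equal Euler characteristics. So two copies cannot be replaced by one, for any $p\geqslant3$.

We end with the cases which the arguments above do not reach. Our manifolds are non-orientable for odd $n$ in Theorem \ref{thm:main}, and for $n$ divisible by $4$ in Theorem \ref{thm:finite}; we do not know whether this can be avoided. Nor do we know whether Theorem \ref{thm:main} holds for $n=4$. Finally, the manifold $M$ in Theorem \ref{thm:main} depends on $d$. Is there a single closed manifold such that no fixed number of stabilizations makes all $h$-cobordisms from it inertial?

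\end{document}
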